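\documentclass[reqno,a4paper]{amsart}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Ent}{Ent}

\title{Colouring Hasse diagrams of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\ge 3$, and let $\chi_d(n)$ be the largest chromatic number of the Hasse diagram of $n$ points in $\mathbb R^d$, ordered coordinatewise. We prove that, for large $n$,
\[
n^{1/3-20/(d+58)}\le \chi_d(n)\le 48d\cdot n^{1/2-1/(4d+2)},
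\]
together with corresponding bounds on the smallest possible independence number.

Thus every exponent below $1/3$ is attained in some fixed dimension. For $d\ge183$ the lower bound exceeds the bound $\Omega(n^{1/4})$ that Suk and Tomon obtained with no restriction on the dimension. The upper bound shows that, in each fixed dimension, Hasse diagrams need polynomially fewer colours than the worst triangle-free graphs. These results address questions of Jin, Kwan and Lichev, and the lower bound also disproves a conjecture of Tomon.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which the dimension of a partial order controls the chromatic number of its Hasse diagram. We begin with the two notions involved.

\begin{definition*}
Let $(P,\prec)$ be a finite partially ordered set (poset). An element $q$ \emph{covers} an element $p$ if $p\prec q$ and no $z\in P$ satisfies $p\prec z\prec q$. The \emph{Hasse diagram} $H(P)$ is the graph on $P$ in which two elements are adjacent when one covers the other.
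\end{definition*}

\begin{definition*}
A poset has (Dushnik--Miller) \emph{dimension} at most $d$ if its order is the intersection of $d$ linear orders. Equivalently, it is isomorphic to a set of points in $\mathbb R^d$ under the coordinatewise order.
\end{definition*}

For $P\subseteq\mathbb R^d$, the graph $H(P)$ is contained in the \emph{box-Delaunay graph} of $P$, which joins two points when some axis-parallel box contains them and no third point. This links the subject to conflict-free colouring~\cite{ELRS03}.

\medskip
Consider first posets of arbitrary dimension. Hasse diagrams are triangle-free, so by a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, those on $n$ vertices have chromatic number $O(\sqrt{n/\log n})$. Bollob\'as~\cite{Bol77} showed that the chromatic number is unbounded, and Suk and Tomon~\cite{ST21} used point--line incidences to show that it can be polynomial in $n$.

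\begin{theorem*}[Suk and Tomon]
There are $n$-vertex Hasse diagrams $G$ with $\alpha(G)=O(n^{3/4})$, and therefore with $\chi(G)=\Omega(n^{1/4})$.
\end{theorem*}

The known constructions of bounded dimension are far weaker. K\v r\'i\v z and Ne\v set\v ril~\cite{KN91} found two-dimensional posets whose Hasse diagrams have unbounded chromatic number. Extending work of Chen, Pach, Szegedy and Tardos~\cite{CPST09}, Jin, Kwan and Lichev~\cite{JKL25} showed that $n$ uniformly random points in $[0,1]^d$ typically give chromatic number $(\log n)^{d-1+o(1)}$. Tomon~\cite{Tom26} then reached $\exp(\Omega(\sqrt{\log n}))$ with a non-uniform random construction in the plane.

In the other direction, the planar upper bounds of Ajwani, Elbassioni, Govindarajan and Ray~\cite{AEGR12} and of Chan~\cite{Cha12} were recently improved to $\exp(O(\log n/\log\log n))$ by Keller~\cite{Kel26}. This confirms the case $d=2$ of a conjecture of Tomon~\cite[Conjecture~5.5]{Tom24}, which says that Hasse diagrams of any fixed dimension have independent sets of size $n^{1-o(1)}$. For $d\ge3$, we know of no upper bound in the literature beyond the one for triangle-free graphs.

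Jin, Kwan and Lichev~\cite[Section~1.1]{JKL25} asked about the worst case in dimension $d$ and about the dependence on $d$. In particular, they asked whether random point sets whose dimension grows with $n$ could improve the lower bound for general Hasse diagrams. Our main theorem gives such an improvement with a dimension that does not grow at all.

\begin{theorem}\label{thm:lower}
Fix $d\ge3$. For every sufficiently large $n$, there is a set $P$ of $n$ points in $\mathbb R^d$ whose Hasse diagram $G$ satisfies
\[
\chi(G)\ge n^{1/3-20/(d+58)},\qquad \alpha(G)\le n^{2/3+20/(d+58)}.
\]
\end{theorem}

So dimension $O(1/\varepsilon)$ suffices for chromatic number $n^{1/3-\varepsilon}$, and the exponent exceeds $1/4$ once $d\ge183$. The exponent is positive for all $d\ge3$, so Tomon's conjecture fails in each of these dimensions. The same bounds hold for the box-Delaunay graph of $P$, since it contains $G$.

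Our second theorem shows that no fixed dimension allows the exponent $1/2$ attained by general triangle-free graphs.

\begin{theorem}\label{thm:upper}
For all $d,n\ge1$, the Hasse diagram $G$ of any set of $n$ points in $\mathbb R^d$ satisfies
\[
\chi(G)\le 48d\cdot n^{1/2-1/(4d+2)},\qquad \alpha(G)\ge \frac{n^{1/2+1/(4d+2)}}{16d}.
\]
\end{theorem}

Here $d$ may depend on $n$. For example, a Hasse diagram with chromatic number $\sqrt n/(\log n)^{O(1)}$ must have dimension $\Omega(\log n/\log\log n)$.

\subsection{Further directions}
Our bounds do not match. Let $\chi_d(n)$ be the largest chromatic number of an $n$-vertex Hasse diagram of dimension at most $d$, and put $\theta_d=\limsup_{n\to\infty}\log\chi_d(n)/\log n$. Theorems~\ref{thm:lower} and~\ref{thm:upper} show that $0<\theta_d<1/2$ for each $d\ge3$, and that
\[
1/3\le\lim_{d\to\infty}\theta_d\le1/2.
\]
We have not determined this limit, nor whether it equals the corresponding exponent for posets of unrestricted dimension. In the first open dimension, Lemma~\ref{lem:seed} below and Theorem~\ref{thm:upper} give $1/20\le\theta_3\le3/7$. We have not tried to optimise the constants in either theorem.

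The point sets in Theorem~\ref{thm:lower} are random, but they could not be uniformly random, whatever the dimension. Indeed, among $n$ uniform points in $[0,1]^d$, the expected number of $k$-element chains is at most $n^k/(k!)^d$, which tends to zero for $k=\lceil 2\e n^{1/d}+\log n\rceil$. Colouring each point by the length of the longest chain ending there therefore typically uses $n^{o(1)}$ colours if $d\to\infty$. For bounded $d$, the chromatic number is typically polylogarithmic by~\cite{JKL25}.

\subsection*{Notation}
We write $[m]=\{1,\dots,m\}$, and $\chi(G)$ and $\alpha(G)$ for the chromatic and independence numbers of a graph $G$. The symbol $\prec$ always denotes a strict order. Logarithms are natural, and constants in asymptotic notation are absolute unless a subscript indicates otherwise. For a word $x=(x_1,\dots,x_k)$, we write $x_{<j}=(x_1,\dots,x_{j-1})$ and $x_{>j}=(x_{j+1},\dots,x_k)$.

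\section{Proof outline}\label{sec:outline}

Here we describe the two arguments, state the lemmas behind Theorem~\ref{thm:lower}, and indicate which ideas come from earlier work.

\subsection{The lower bound on the chromatic number}

\subsubsection{Squares of linear polynomials}
Our ground set consists of the polynomials $a+bt+ct^2$ with $a,b,c\in[r]$, where $r\approx n^{1/3}$. We compare polynomials through their values at $t=1,\dots,M$. Adding $(t-i)^2$ to a polynomial preserves its value at $i$ and increases all the other values. So, for each $i\in[M]$, the ground set splits into $O_M(r^2)$ \emph{lines}, along which the $i$-th value is constant and all the others increase.

We break ties in the $i$-th value by giving each polynomial a random \emph{label} from an auxiliary poset $Q$, using independent labels for different $i$. If the label of a later point on a line covers the label of an earlier point, then the two points are adjacent in the Hasse diagram. Crucially, no other point can destroy this edge, whatever its labels are.

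Suppose $\alpha(H(Q))\le\rho|Q|$, and let $S$ be a set of size much larger than $|Q|r^2$. For a given $i$, the probability that $S$ avoids all edges of the above kind is at most roughly $\rho^{|S|}$. These probabilities multiply over the $M$ values of $i$, and a union bound yields the following.

\begin{lemma}\label{lem:amplify}
Let $Q$ be an $h$-element poset of dimension at most $3$ with $\alpha(H(Q))\le\rho h$. Then, for all $M\ge1$ and $n\ge2$, there is an $n$-element poset $P$ of dimension at most $3M$ with
\[
\alpha(H(P))\le 8\rho^Mn+O\big(M^4h\,n^{2/3}\log n\big).
\]
\end{lemma}

Overlaying independent random copies of a graph with few independent sets is an idea of Alon and R\"odl~\cite{AR05}, and counting sequences with no ``forward'' edge appears in work of Brada\v c~\cite{Bra26}. The closest precedent for Hasse diagrams is Tomon's planar construction~\cite{Tom26}, which also places independent random gadgets on the parts of several partitions and takes a union bound. Those parts have size $\exp(O(\sqrt{\log n}))$, while ours have average size $\Omega_M(n^{1/3})$. Lemma~\ref{lem:amplify} is proved in Section~\ref{sec:amplify}.

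\subsubsection{The labels}
If $Q$ is a fixed poset, then $\rho^M$ only becomes polynomially small when $M$ is of order $\log n$. To keep the dimension bounded, we need a poset $Q$ of bounded dimension for which $\rho$ is already a negative power of $|Q|$. By Keller's theorem, this is impossible in dimension two. It is possible in dimension three.

\begin{lemma}\label{lem:seed}
For every $k\ge1$, there is a poset $Q_k$ of dimension at most $3$ with $|Q_k|=8^k$ and
\[
\alpha(H(Q_k))\le 0.901^k\cdot|Q_k|.
\]
\end{lemma}

An element of $Q_k$ is a sequence of $k$ edges of an $8$-cycle. Their endpoints in the two vertex classes form two words, one of which we read from the left and the other from the right. We bound the size of an independent set by an entropy argument that conditions on a prefix of the first word and a suffix of the second. This conditioning is borrowed from the direct sum argument of Barak, Braverman, Chen and Rao~\cite{BBCR13} in communication complexity. Lemma~\ref{lem:seed} is proved in Section~\ref{sec:seed}.

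The two lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=\lfloor d/3\rfloor\ge(d-2)/3$, and define $\gamma$ by $8^{-\gamma}=0.901$. Since $0.901^{20}<1/8$, we have $\gamma>1/20$, and hence
\[
\delta:=\frac1{3+3\gamma M}<\frac{20}{d+58}.
\]
Choose $k\ge1$ with $n^\delta\le8^k\le8n^\delta$, and apply Lemma~\ref{lem:amplify} to $Q_k$, with $h=8^k$ and $\rho=h^{-\gamma}$. As $1-\gamma M\delta=2/3+\delta$, we get an $n$-element poset $P$ of dimension at most $d$ with
\[
\alpha(H(P))\le8n^{1-\gamma M\delta}+O_d(n^{2/3+\delta}\log n)\le n^{2/3+20/(d+58)}
\]
for large $n$. The bound on the chromatic number follows from $\chi(G)\ge n/\alpha(G)$.
\end{proof}

\subsection{The upper bound on the chromatic number}
Let $\alpha$ be the independence number. Cut each of the $d$ coordinate orders into intervals (``slabs'') of $O_d(\alpha)$ points. As in the grid decompositions of~\cite{AEGR12,Cha12}, we discard the points that are maximal in their cell of the resulting grid. At least half of the points remain, and every edge between them lies in a slab. This gives degrees $O_d(\alpha)$, which by itself only shows that $\alpha=\Omega_d(\sqrt n)$.

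To do better, we split each slab into at most $K$ large antichains and a remainder with no large antichain. Few edges of a slab touch its remainder, and all its other edges are destroyed by keeping just one antichain at random. These choices cost a factor of $K^d$ in the number of points, but they never make the two ends of an edge positively correlated. They can therefore replace part of the random sampling that the usual deletion argument performs anyway, and we gain a factor of $K$ in the degree. This is in the spirit of the survival argument in Keller's planar proof~\cite{Kel26}. The details are in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelims}

By definition, the intersection of $M$ partial orders of dimension at most $3$ on a common ground set has dimension at most $3M$. We need one further fact about dimension.

\begin{lemma}\label{lem:dimension}
Let $Q$ be a poset of dimension at most $3$, let $V$ be a finite set, and consider maps $\varphi\colon V\to\mathbb Z$ and $\lambda\colon V\to Q$. Declare $u$ to be below $v$ if $\varphi(u)<\varphi(v)$, or if $\varphi(u)=\varphi(v)$ and $\lambda(u)\prec\lambda(v)$. This is a partial order on $V$ of dimension at most $3$.
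\end{lemma}

\begin{proof}
Write the order of $Q$ as the intersection of linear orders $L_1,L_2,L_3$. For each $j\in[3]$, sort $V$ by $\varphi$, and then by the position of the label in $L_j$. Break the remaining ties by a fixed linear order of $V$ when $j=1$, and by its reverse when $j\in\{2,3\}$. The intersection of these three linear orders is the stated relation.
\end{proof}

We write $\Ent(\cdot)$ for Shannon entropy and use its basic properties (see~\cite[Chapter~2]{CT06}). These are the chain rule, the fact that conditioning does not increase entropy, and Gibbs' inequality: $\Ent(Z)\le\E\log(1/q(Z))$ whenever $q$ is a positive function on the support of $Z$ whose values sum to at most $1$.

\begin{lemma}\label{lem:entropy}
Let $F$ be a bipartite graph whose components are paths with at most six vertices. Let $(X,Y)$ be a random edge of $F$, with any distribution, where $X$ lies in the first vertex class and $Y$ in the second. Then
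\[
\Ent(X\mid Y)+\Ent(Y\mid X)\le2\log\big(2\cos(\pi/7)\big).
\]
\end{lemma}

\begin{proof}
Put $\mu=2\cos(\pi/7)$, and give the $i$-th vertex $v$ of each path the weight $w(v)=\sin(i\pi/7)>0$. Since $\sin((i-1)\pi/7)+\sin((i+1)\pi/7)=\mu\sin(i\pi/7)$ and both terms on the left are nonnegative, the neighbours of any vertex $v$ have total weight at most $\mu w(v)$. Applying Gibbs' inequality conditionally on $X$, and then conditionally on $Y$, gives
\[
\Ent(Y\mid X)\le\E\log\frac{\mu w(X)}{w(Y)},\qquad \Ent(X\mid Y)\le\E\log\frac{\mu w(Y)}{w(X)}.
\]
The two right-hand sides add up to $2\log\mu$.
\end{proof}

\section{A three-dimensional poset}\label{sec:seed}

This section contains the proof of Lemma~\ref{lem:seed}.

\subsection{The construction}
On the alphabet $\mathbb Z_4=\{0,1,2,3\}$, consider the two linear orders
\[
0\sqsubset2\sqsubset1\sqsubset3\qquad\text{and}\qquad1\sqsubset'3\sqsubset'0\sqsubset'2.
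\]
Their intersection is the partial order $\lhd$ whose only relations are $0\lhd2$ and $1\lhd3$. Let
\[
E=\{(a,b)\in\mathbb Z_4^2: a-b\in\{0,1\}\}.
\]
Viewed as a bipartite graph between two copies of $\mathbb Z_4$, the set $E$ is an $8$-cycle. We call
\[
\big((0,0),(2,2)\big),\qquad\big((1,0),(3,2)\big),\qquad\big((1,1),(3,3)\big)
\]
the \emph{twin pairs}. They involve six distinct elements of $E$. We use the following two properties.
\begin{enumerate}
\item[(i)] If $(a,b),(a',b)\in E$, then $a\lhd a'$ does not hold. Indeed, $a$ and $a'$ cannot differ by $2$.
\item[(ii)] If $((a,b),(a',b'))$ is a twin pair, then $a'$ covers $a$ in $\lhd$ and $b'$ covers $b$ in $\sqsubset$. Moreover, neither $(a,b')$ nor $(a',b)$ belongs to $E$, since $a'=a+2$ and $b'=b+2$.
\end{enumerate}

The ground set of $Q_k$ is $E^k$. For $p=(p_1,\dots,p_k)\in E^k$, write $p_j=(x_j(p),y_j(p))$. This defines two words $x(p),y(p)\in\mathbb Z_4^k$, which together determine $p$. We set $p\prec q$ if both of the following hold:
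\begin{itemize}
\item $x(p)\ne x(q)$, and $x_j(p)\lhd x_j(q)$ at the \emph{first} position $j$ where these words differ;
\item $y(p)\ne y(q)$, and $y_j(p)\sqsubset y_j(q)$ at the \emph{last} position $j$ where these words differ.
\end{itemize}

\begin{claim}\label{cl:dim}
The relation $\prec$ is a partial order of dimension at most $3$.
\end{claim}

\begin{proof}
Order the $y$-words by comparing them in $\sqsubset$ at the last position where they differ. Let $L_1$ and $L_2$ sort $E^k$ by $x$-word, lexicographically with respect to $\sqsubset$ and $\sqsubset'$ respectively, with ties broken by decreasing $y$-word. Let $L_3$ sort $E^k$ by increasing $y$-word, with ties broken by the reverse of $L_1$.

If distinct $p$ and $q$ share one of their two words, then $L_1$ and $L_3$ disagree on them. If they share neither, then $p$ precedes $q$ in $L_1$ and $L_2$ exactly when the first condition above holds, and in $L_3$ exactly when the second holds. Thus $\prec$ is the intersection of $L_1,L_2,L_3$.
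\end{proof}

\begin{claim}\label{cl:cover}
Let $p,q\in Q_k$ and $j\in[k]$. Suppose that $x_{<j}(p)=x_{<j}(q)$, that $y_{>j}(p)=y_{>j}(q)$, and that $(p_j,q_j)$ is a twin pair. Then $q$ covers $p$.
\end{claim}

\begin{proof}
By (ii), we have $p\prec q$. Suppose that $p\prec z\prec q$. The word $x(z)$ lies lexicographically between $x(p)$ and $x(q)$, so it shares their common prefix: $x_{<j}(z)=x_{<j}(p)$. It follows that $x_j(p)\unlhd x_j(z)\unlhd x_j(q)$. In the same way, $y_{>j}(z)=y_{>j}(p)$ and $y_j(p)\sqsubseteq y_j(z)\sqsubseteq y_j(q)$. By (ii), this forces $z_j\in\{p_j,q_j\}$.

Suppose $z_j=p_j$. Since $p\prec z$, there is a first position $i$ where $x(p)$ and $x(z)$ differ, and $x_i(p)\lhd x_i(z)$. We have $i>j$, so $y_i(p)=y_i(z)$, which contradicts (i). If $z_j=q_j$, the same reasoning applies to $z\prec q$.
\end{proof}

\subsection{The independence number}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
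Let $S$ be a nonempty independent set in $H(Q_k)$, and let $X$ and $Y$ be the two words of a uniformly random element of $S$. For $j\in[k]$, put $W_j=(X_{<j},Y_{>j})$.

Condition on any outcome of $W_j$. By Claim~\ref{cl:cover}, the support of $(X_j,Y_j)$ now contains at most one member of each twin pair. It therefore consists of at most five edges of the $8$-cycle $E$, and these form vertex-disjoint paths with at most six vertices each. Applying Lemma~\ref{lem:entropy} and averaging over $W_j$, we obtain
\begin{equation}\label{eq:local}
\Ent(X_j\mid Y_j,W_j)+\Ent(Y_j\mid X_j,W_j)\le2\log\big(2\cos(\pi/7)\big).
\end{equation}
Now expand $X$ from the left and $Y$ from the right using the chain rule, and drop part of the conditioning:
\begin{align*}
\Ent(X\mid Y)&=\sum_{j=1}^k\Ent(X_j\mid X_{<j},Y)\le\sum_{j=1}^k\Ent(X_j\mid Y_j,W_j),\\
\Ent(Y\mid X)&=\sum_{j=1}^k\Ent(Y_j\mid Y_{>j},X)\le\sum_{j=1}^k\Ent(Y_j\mid X_j,W_j).
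\end{align*}
Each of $X$ and $Y$ takes at most $4^k$ values. So \eqref{eq:local} gives
\begin{align*}
2\log|S|=2\Ent(X,Y)&=\Ent(X)+\Ent(Y)+\Ent(X\mid Y)+\Ent(Y\mid X)\\
&\le2k\log4+2k\log\big(2\cos(\pi/7)\big).
\end{align*}
Thus $|S|\le\cos(\pi/7)^k\cdot8^k$. Since $\cos(\pi/7)=0.90096\ldots<0.901$, this and Claim~\ref{cl:dim} prove the lemma.
\end{proof}

\section{Amplification in higher dimensions}\label{sec:amplify}

We now prove Lemma~\ref{lem:amplify}. Throughout the section, $Q$ is an $h$-element poset of dimension at most $3$ with $\alpha(H(Q))\le\rho h$.

\subsection{Labels along one line}
Call a sequence $q_1,\dots,q_\ell$ of elements of $Q$ \emph{cover-free} if there are no indices $a<b$ such that $q_b$ covers $q_a$. The entries of such a sequence need not form an independent set: for example, one may list all of $Q$ from top to bottom. Nevertheless, long cover-free sequences are rare.

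\begin{lemma}\label{lem:sequence}
A sequence of $\ell\ge0$ independent uniformly random elements of $Q$ is cover-free with probability at most $(\ell+1)^{2h}\rho^\ell$.
\end{lemma}

\begin{proof}
Given a cover-free sequence and $q\in Q$, let $I_q\subseteq[\ell]$ be the interval from the first to the last occurrence of $q$ (empty if $q$ does not occur). There are at most $(\ell+1)^{2h}$ possibilities for the family $(I_q)_{q\in Q}$.

For $c\in[\ell]$, the set $A_c=\{q\in Q:c\in I_q\}$ is independent in $H(Q)$. Indeed, if $q,q'\in A_c$ are distinct, then the first occurrence of $q$ comes before the last occurrence of $q'$, so $q'$ does not cover $q$. Hence $|A_c|\le\rho h$. The family of intervals determines the sets $A_c$, and $q_c\in A_c$ for all $c$. So each family arises from at most $(\rho h)^\ell$ cover-free sequences. Dividing by $h^\ell$ gives the result.
\end{proof}

\subsection{The random poset}

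\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
Let $r=\lceil n^{1/3}\rceil$, and let $V$ be any set of $n$ polynomials of the form $a+bt+ct^2$ with $a,b,c\in[r]$. For each $i\in[M]$ and $f\in V$, choose a uniformly random label $\lambda_i(f)\in Q$, with all these choices independent. Write $f\prec_ig$ if
\[
f(i)<g(i),\qquad\text{or}\qquad f(i)=g(i)\ \text{ and }\ \lambda_i(f)\prec\lambda_i(g).
\]
Let $P$ be the poset on $V$ whose order is the intersection of $\prec_1,\dots,\prec_M$. By Lemma~\ref{lem:dimension}, it has dimension at most $3M$.

\begin{claim}\label{cl:edge}
Let $f,g\in V$ and $i\in[M]$. If $g-f$ is a positive multiple of $(t-i)^2$ and $\lambda_i(g)$ covers $\lambda_i(f)$ in $Q$, then $g$ covers $f$ in $P$.
\end{claim}

\begin{proof}[Proof of claim]
For $j\ne i$ we have $f(j)<g(j)$, so $f\prec_jg$. Also $f(i)=g(i)$ and $\lambda_i(f)\prec\lambda_i(g)$, so $f\prec_ig$. Thus $f$ is below $g$ in $P$. An element $u$ between them would satisfy $f\prec_iu\prec_ig$. This would give $u(i)=f(i)$ and $\lambda_i(f)\prec\lambda_i(u)\prec\lambda_i(g)$, contrary to assumption.
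\end{proof}

Say that two elements of $V$ lie on the same \emph{$i$-line} if they differ by an integer multiple of $(t-i)^2$. For each $i$, the $i$-lines partition $V$. We order each line by the coefficient of $t^2$; in particular, a line has at most $r$ elements. Since
\[
a+bt+ct^2=(a-i^2c)+(b+2ic)t+c(t-i)^2,
\]
the $i$-line of a polynomial is determined by the pair $(a-i^2c,\,b+2ic)$. So the number of $i$-lines is at most
\[
(i^2+1)r\cdot(2i+1)r\le6M^3r^2=:N.
\]

Set
\[
s=\big\lceil8\rho^Mn+2MhN\log(r+1)\big\rceil.
\]
It suffices to show that $\alpha(H(P))<s$ with positive probability, and we may assume that $s\le n$.

Fix $S\subseteq V$ with $|S|=s$. If $S$ is independent, then by Claim~\ref{cl:edge}, for every $i\in[M]$ and every $i$-line $\Lambda$, the labels $\lambda_i(f)$ of the elements $f\in S\cap\Lambda$ form a cover-free sequence. For different pairs $(i,\Lambda)$, these events depend on disjoint sets of labels, so they are mutually independent. By Lemma~\ref{lem:sequence},
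\[
\Pr[S\text{ is independent}]\le\prod_{i=1}^M\ \prod_{\Lambda\text{ an $i$-line}}(r+1)^{2h}\rho^{|S\cap\Lambda|}\le(r+1)^{2MhN}\rho^{Ms}\le(\e\rho^M)^s,
\]
where the last step uses $s\ge2MhN\log(r+1)$. Finally, since $s\ge8\rho^Mn$, a union bound gives
\[
\Pr[\alpha(H(P))\ge s]\le\binom ns(\e\rho^M)^s\le\left(\frac{\e^2\rho^Mn}{s}\right)^s\le\left(\frac{\e^2}8\right)^s<1.\qedhere
\]
\end{proof}

\section{A general upper bound on the chromatic number}\label{sec:upper}

It remains to prove Theorem~\ref{thm:upper}. We use two elementary facts. Every antichain is independent in the Hasse diagram. Also, the elements covering a given element form an antichain, as do the elements covered by it.

We first isolate the sampling argument, which applies to posets of any dimension.

\begin{lemma}\label{lem:sample}
Let $P$ be a finite poset and let $U\subseteq P$. Suppose that we are given $d$ partitions of $U$ into parts of size at most $L$, such that every edge of $H(P)$ inside $U$ lies within a part of at least one partition. Then, for every integer $K\ge1$,
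\[
\alpha(H(P))\ge\frac{|U|}2\cdot\min\left\{\frac1{K^d},\frac K{4dL}\right\}.
\]
\end{lemma}

\begin{proof}
From each part $\Sigma$ of each partition, repeatedly remove antichains of size at least $L/K$, for as long as possible. This produces at most $K$ antichains. Adding empty sets if necessary, call them $A_1(\Sigma),\dots,A_K(\Sigma)$. The remainder $R(\Sigma)$ has no antichain of size at least $L/K$.

Call an edge \emph{live} if, for some part $\Sigma$, both its ends lie in $\Sigma$ and at least one lies in $R(\Sigma)$. The neighbourhood of any element is a union of two antichains, so it contains at most $2L/K$ elements of any given remainder. Each element of $U$ lies in $d$ parts, so there are at most $2d|U|L/K$ live edges.

Now let each part $\Sigma$ of each partition \emph{accept} a random subset of its elements. It accepts the whole of $A_j(\Sigma)$ for a single uniformly random $j\in[K]$, and it accepts each element of $R(\Sigma)$ with probability $1/K$. All these choices are independent. Put
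\[
\sigma=\min\left\{\frac1{K^d},\frac K{4dL}\right\}.
\]
Take the elements accepted in all $d$ partitions, and keep each of them independently with probability $\sigma K^d\le1$. Call the resulting set $S$. Every element of $U$ belongs to $S$ with probability $\sigma$.

Consider an edge $pq$ inside $U$, and one of the partitions. Suppose first that $p$ and $q$ lie in the same part $\Sigma$ and neither lies in $R(\Sigma)$. Being comparable, they belong to different antichains $A_j(\Sigma)$, so they are never both accepted. In every other case they are accepted independently in this partition, each with probability $1/K$. It follows that $\Pr[p,q\in S]\le\sigma^2$. If $pq$ is not live, then the first case applies to some partition, so this probability is zero.

Writing $e(S)$ for the number of edges inside $S$, we conclude that
\[
\E\big[|S|-e(S)\big]\ge\sigma|U|-\sigma^2\cdot\frac{2d|U|L}K\ge\frac{\sigma|U|}2.
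\]
Take an outcome attaining this bound, and delete one end of each edge inside $S$. The remaining set is independent and has the required size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be an $n$-element poset whose order is the intersection of linear orders $L_1,\dots,L_d$. Write $\alpha=\alpha(H(P))$ and
\[
\nu=\frac d{2d+1}=\frac12-\frac1{4d+2}.
\]
We first show that
\begin{equation}\label{eq:alpha}
\alpha\ge\frac{n^{1-\nu}}{16d}.
\end{equation}
This is clear if $\alpha>n/(2d)$. Otherwise, let $m=\lfloor n/(2d\alpha)\rfloor$, so that $m\ge1$ and $m\ge n/(4d\alpha)$. Cut each $L_i$ into $m$ consecutive intervals, called \emph{slabs}, each of size at most
\[
L:=\lceil n/m\rceil\le8d\alpha.
\]
For $p\in P$, let $c(p)\in[m]^d$ record the indices of the slabs containing $p$. Note that $p\prec q$ implies $c(p)\le c(q)$ coordinatewise. Let $U$ be the set of those $p\in P$ for which there is some $p'\succ p$ with $c(p')=c(p)$.

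\begin{claim}\label{cl:slabs}
We have $|U|\ge n/2$, and every edge of $H(P)$ inside $U$ lies within a slab.
\end{claim}

\begin{proof}[Proof of claim]
Group the elements $p\notin U$ by the sum of the entries of $c(p)$. There are at most $dm$ groups. Each is an antichain, since $p\prec q$ within a group would force $c(p)=c(q)$, and hence $p\in U$. Thus $|P\setminus U|\le dm\alpha\le n/2$.

For the second statement, suppose that $p\in U$ and $p\prec q$, and that no slab contains both $p$ and $q$. Take $p'\succ p$ with $c(p')=c(p)$. In each $L_i$, the slab of $q$ comes strictly after the slab of $p'$. So $p\prec p'\prec q$, and $q$ does not cover $p$.
\end{proof}

We may therefore apply Lemma~\ref{lem:sample} to the $d$ partitions of $U$ given by the slabs. Take $K=\lfloor n^{1/(2d+1)}\rfloor$, so that $K^d\le n^\nu$ and $nK\ge n^{2-2\nu}/2$. We obtain
\[
\alpha\ge\min\left\{\frac n{4K^d},\frac{nK}{16dL}\right\}\ge\min\left\{\frac{n^{1-\nu}}4,\frac{n^{2-2\nu}}{256d^2\alpha}\right\}.
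\]
Whichever term attains the last minimum, \eqref{eq:alpha} follows.

Finally, we bound the chromatic number. Every subposet $P'\subseteq P$ has dimension at most $d$, and every edge of $H(P)$ inside $P'$ is also an edge of $H(P')$. So, by \eqref{eq:alpha}, any $x\ge1$ elements of $P$ contain an independent set of $H(P)$ of size $y\ge x^{1-\nu}/(16d)$. Repeatedly remove such a set from the uncoloured elements and give it a new colour. By concavity, and since $\nu\ge1/3$,
\[
x^\nu-(x-y)^\nu\ge\nu x^{\nu-1}y\ge\frac1{48d}.
\]
The $\nu$-th power of the number of uncoloured elements thus drops by at least $1/(48d)$ at each step. Hence at most $48d\cdot n^\nu$ colours are used.
\end{proof}

\end{document}
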